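\documentclass[a4paper,11pt]{article}
\usepackage[lmargin=2cm,rmargin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{physics}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathbb I}
\newcommand{\EE}{\mathbb E}
\newcommand{\ER}{Erd\H{o}s-R\'enyi\xspace}

\title{Spatial search by quantum walk is optimal\\ down to the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note improves the optimality result for quantum spatial search on \ER graphs which Kukulski and Glos (arXiv:2009.13309) stated for $p=\omega(\log(n)/n)$. We combine the adjacency matrix $A$ with the degree matrix $D$ and use the Hamiltonian $(D-rA)/(r^2-1)-\ketbra{w}$, where $r$ does not depend on the marked node $w$. For $r=np$ we prove that almost all nodes are found with probability $1-o(1)$ at time $\pi\sqrt n/2$ as soon as $p=\omega(1/n)$. For $p=d/n$ with any constant $d>1$, and $r$ equal to the non-backtracking spectral radius, the search remains optimal on the giant component. Both ranges of $p$ are best possible. The degree term is needed: without it, no transition rate independent of $w$ works for $\log n\le np=o(n^{1/3})$. A second Hamiltonian, also tuned without knowing $w$, finds every node when $p\ge c\log(n)/n$ with $c>1$.
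\end{abstract}

Throughout, $G$ is drawn from $\mathcal G(n,p)$, $d=np$, $\ket s$ is the uniform superposition, and $T>0$ is an arbitrary constant. We write $X=O_P(a)$ if $X/a$ is tight, and $X=o_P(a)$ if $X/a\to0$ in probability. An estimate holds \emph{for almost all nodes} if asymptotically almost surely (a.a.s.) it holds for all but $o(n)$ nodes $w$. By symmetry and Markov's inequality, it is enough to show that its error is $o_P(1)$ for one fixed $w$. We assume that either $d\to\infty$ or $d>1$ is constant. In the second case implicit constants may depend on $d$.

\section{Choice of the Hamiltonian}

The search of Childs and Goldstone \cite{cg} was studied on \ER graphs in \cite{cnao}, with the Hamiltonian $-\gamma A-\ketbra{w}$. Kukulski and Glos \cite{kg} revised that proof. They stated that for $p=\omega(\log(n)/n)$ and $\gamma=1/\lambda_1(A)$ almost all nodes are found with probability $1-o(1)$ in time $O(\sqrt n)$. Statements about all nodes were given in \cite{gkkp}, for $A$ when $p=\omega(\log^8(n)/n)$ and for the Laplacian when $p\ge c\log(n)/n$, $c>1$.

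However, $\gamma$ must have relative precision $O(1/\sqrt n)$, and for this reason the authors of \cite{kg} questioned the perturbative step of the proof. The rates supplied by Lemma 1 of \cite{cnao} and by the general criterion of \cite{cnr} are defined by spectral sums that depend on $w$, which the searcher does not know. Proposition~\ref{prop:nogo} below confirms the doubt: on sparse graphs any single $\gamma$ serves only $o(n)$ nodes. The algorithm of \cite{acnr} works on every graph, but it needs a larger Hilbert space and a different oracle Hamiltonian.

We keep the $n$-dimensional space, the oracle and the time-independent evolution, and propose
\begin{equation}\label{eq:H}
H_w(r)=M(r)-\ketbra{w},\qquad M(r)=\frac{D-rA}{r^2-1}.
\end{equation}
The reason is that on any finite tree $(\Id+M(r))^{-1}$ has entries $r^{-\mathrm{dist}(u,v)}$. Its diagonal equals $1$ whatever the degrees are, so the oracle creates a state of energy $-1$ wherever it is placed. The parameter $r$ is then free to move the delocalized state to the same energy. We use $r=d$ and $r=\rho$, where $\rho$ is the spectral radius of the non-backtracking matrix $B$. This matrix is indexed by the directed edges of $G$, and $B_{uv,vy}=1$ for $y\ne u$ are its only nonzero entries. The results are Theorems~\ref{thm:large}--\ref{thm:all} in Section~\ref{sec:main}.

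Search with linear combinations of $A$ and $D$ was studied on barbell graphs in \cite{dmw}. Up to a factor, $\Id+M(r)$ is the Bethe Hessian, introduced for community detection in \cite{skz} and analysed on sparse random graphs in \cite{sz,dm}. We borrow its weighted form from \cite{wf}, sums over self-avoiding paths and centred edge weights from \cite{mas,mns}, and a continuity argument from \cite{fm}. The new task is to control entries of the inverse with precision $o(1/\sqrt n)$.

\section{Convergence of the path expansion}\label{sec:paths}

Let $\bar\theta=\min\{2/d,d^{-3/4}\}$ and $\kappa=\bar\theta\sqrt d$. Then $1<\bar\theta d\le2$ and $\kappa<1$, and $\kappa\to0$ if $d\to\infty$. Unless $\theta$ is specified, estimates are uniform in $\theta\in[0,\bar\theta]$, so $\theta$ may later depend on $G$. Put $f(x)=x^2/(1-x^2)$, $g(x)=x/(1-x^2)$ and
\begin{equation}\label{eq:K}
K=\Id+f(\theta)D-g(\theta)A+\theta d\ketbra{s},\qquad\text{so that}\qquad \Id+M(1/\theta)=K-\theta d\ketbra{s}.
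\end{equation}
We construct an approximate inverse of $K$.

For $u\neq v$ let $a_{uv}=A_{uv}-p$. A.a.s.\ all degrees are at most $d\log n$, and then $\sum_v|a_{uv}|\le\Lambda\coloneqq2d\log n$ for all $u$. A \emph{path} $\pi$ is a sequence of distinct nodes, not necessarily adjacent in $G$. Let $a_\pi$ be the product of $a_{uv}$ over its consecutive pairs, whose number is the length of $\pi$. Let $C_m(u,v)$ be the sum of $a_\pi$ over the paths of length $m$ from $u$ to $v$. Thus $C_0=\Id$, and we define the symmetric matrix $C=\sum_{m\ge0}\theta^mC_m$.

Products over different sets of pairs are orthogonal. This gives a counting rule: a sum of $q$ products, each over $m$ distinct pairs, in which no set of pairs occurs more than $b$ times, has second moment at most $bqp^m$. Hence for $m\ge1$ and $x\in\{s,w\}$,
\begin{equation}\label{eq:Cm}
\EE\|C_m\|_F^2\le nd^m,\qquad \EE\|C_m\ket x\|^2\le d^m,\qquad \EE\bra sC_m\ket x^2\le 2d^m/n,
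\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. Summing the norms with weights $\bar\theta^m$ gives
\begin{equation}\label{eq:C}
\|C-\Id\|_F=O_P(\kappa\sqrt n),\qquad\|(C-\Id)\ket x\|=O_P(\kappa),\qquad\bra s(C-\Id)\ket x=O_P(\kappa/\sqrt n).
\end{equation}
Moreover $\bra wC\ket w=1$ exactly.

Let $L_m(u,v)$ be the sum of $a_{uy}a_\pi$ over the pairs $(y,\pi)$, where $\pi$ has length $m-1$, goes from $u$ to $v$, and visits $y$ after at least two steps. Define $L'_m(u,v)$ in the same way, except that $\pi$ goes from $y$ to $v$ and visits $u$ after at least two steps. In both cases the $m$ pairs form a \emph{lollipop} on $m$ nodes: a cycle through $u$ with a pendant path, possibly of length zero, that ends at $v$. Write $\|X\|_*=\|X\|_F+\sqrt n\|X\ket s\|$, and $\|X\|_1$ for the sum of the absolute values of the entries.

\begin{lemma}\label{lem:expansion}
We have $KC=\Id+E$, where
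\[
E=\sum_{m\ge3}\theta^m(f_1L_m-g_1L'_m)+E'.
\]
Here $f_1,g_1=O(1)$ are deterministic, $\|E'\|_*=O_P(\log(n)/\sqrt n)$ and $\|E'\ket w\|=O_P(\log(n)/n)$. For $L\in\{L_m,L'_m\}$,
\begin{equation}\label{eq:L}
\EE\|L\|_*^2=O(md^m),\qquad\EE\|L\|_1\le m(2d)^m.
\end{equation}
\end{lemma}

\begin{proof}
Define $\tilde K_{uv}=-g(\theta a_{uv})$ for $u\ne v$ and $\tilde K_{uu}=1+\sum_{y\ne u}f(\theta a_{uy})$. We have $\theta p\le2/n$, and $f'$ and $g'-1$ are $O(\bar\theta)$ on $[-\bar\theta,\bar\theta]$. So the entries of $K-\tilde K$ are $O(\bar\theta/n)$ on edges, $O(n^{-3})$ on non-edges, and $O((1+\bar\theta\deg u)/n)$ on the diagonal. Bounding the norm by the row sums, a.a.s.\ $\|K-\tilde K\|=O(\log(n)/n)$. By \eqref{eq:C}, the matrix $(K-\tilde K)C$ satisfies the bounds claimed for $E'$.

Fix $u,v$ and $y\ne u$, and let $x=\theta a_{uy}$. Give a path $\pi$ of length $m$ the weight $\theta^ma_\pi$. Let $\alpha_y$ be the total weight of the paths from $y$ to $v$ avoiding $u$, and $\alpha'_y$ that of the paths from $u$ to $v$ avoiding $y$. Let $b(u,y,v)$ be the total weight of the paths from $u$ to $v$ that visit $y$ after at least two steps. Then
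\[
C_{uv}=\alpha'_y+x\alpha_y+b(u,y,v),\qquad C_{yv}=\alpha_y+x\alpha'_y+b(y,u,v),
\]
and also $C_{uv}=\delta_{uv}+\sum_{y\neq u}\theta a_{uy}\alpha_y$. Since $f(x)(\alpha'_y+x\alpha_y)-g(x)(\alpha_y+x\alpha'_y)=-x\alpha_y$, we get
\begin{equation}\label{eq:identity}
(\tilde KC)_{uv}=\delta_{uv}+\sum_{y\ne u}\big[f(\theta a_{uy})\,b(u,y,v)-g(\theta a_{uy})\,b(y,u,v)\big].
\end{equation}
The variable $a_{uy}$ takes two values and is centred. Therefore $f(\theta a_{uy})=f_0+f_1\theta a_{uy}$ and $g(\theta a_{uy})=g_0+g_1\theta a_{uy}$, where $f_1,g_1=O(1)$. The means $f_0,g_0$ are $O(\theta^2p)=O(1/n)$, because $f(x)$ and $g(x)-x$ are $O(x^2)$. The terms with $f_1$ and $g_1$ in \eqref{eq:identity} give the lollipop sums.

The terms with $f_0$ and $g_0$ give $\sum_{m\ge2}\theta^m(f_0Q_m-g_0Q'_m)$. Here $Q_m=(m-1)C_m$, and $Q'_m(u,v)$ sums $a_\pi$ over the paths of length $m$ that end at $v$ and visit $u$ after at least two steps. By the counting rule, $\EE\|Q_m\|_*^2$ and $\EE\|Q'_m\|_*^2$ are $O(m^2nd^m)$. So this part is $O_P(n^{-1/2})$ in $\|\cdot\|_*$, and by symmetry its column $w$ has norm $O_P(1/n)$. We include it in $E'$.

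Finally, $L$ has at most $mn^m$ terms in all its entries together. In a given row $u$, a set of pairs occurs at most three times, since the term is determined by the neighbour $y$ of $u$ in the lollipop. The counting rule and $\EE|a_{uv}|\le2p$ give \eqref{eq:L}.
\end{proof}

In particular $\|E\|_*=O_P(\kappa^3+\log(n)/\sqrt n)$, which is $o_P(1)$ if $d\to\infty$.

For constant $d$ the short cycles of $G$ keep $E$ from being small. In this case set
\[
k=\lceil(\log\log n)^2\rceil,\qquad\varepsilon=\kappa^{k/2}.
\]
Then $\Lambda^k$ and $1/\varepsilon$ are $n^{o(1)}$, while $\varepsilon$ is smaller than every negative power of $\log n$. Let $C^{\le}$ and $E^{\le}$ be the parts of the two series with $m\le k$, and put $C^>=C-C^\le$, $E^>=E-E^\le$. The absolute row sums of $C^\le$ are a.a.s.\ $n^{o(1)}$. By \eqref{eq:Cm}, Lemma~\ref{lem:expansion} and Markov's inequality, a.a.s.
\begin{equation}\label{eq:split}
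\|C^>\|_*\le\varepsilon\sqrt n,\qquad\|E^>\|_*\le\varepsilon,\qquad\|E^\le\|_1\le n^{o(1)}.
\end{equation}

\section{Convergence of $\|K^{-1}\|/\sqrt n$}

The proofs in \cite{cnao,kg} rely on a spectral gap $1-o(1)$. For us a gap of order $\omega(1/\sqrt n)$ will be enough.

\begin{lemma}\label{lem:gap}
A.a.s.\ $K$ is positive definite for all $\theta\in[0,\bar\theta]$, and $\|K^{-1}\|=o_P(\sqrt n)$. For constant $d$, a.a.s.\ $\|K^{-1}\|\le\sqrt n/\log n$.
\end{lemma}

\begin{proof}
Since $K=\Id$ at $\theta=0$, positivity follows by continuity once $K$ is invertible for all $\theta$. If $d\to\infty$, then a.a.s.\ $\|E\|\le1/2$. So $K^{-1}=C(\Id+E)^{-1}$ exists, and \eqref{eq:C} gives the bound.

Let $d$ be constant, and let $U$ be the set of nodes within distance $k$ of a cycle of $G$ of length at most $k$. We show that a vector with a small eigenvalue would be concentrated on $U$, and that $K$ is too large there.

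\emph{Concentration on $U$.} If $v\notin U$, every lollipop in column $v$ of $E^\le$ contains a non-edge, whose factor has absolute value $p$. After deleting this pair, each remaining component contains $u$ or $v$. Summing over the other nodes along a spanning forest rooted at $u$ and $v$ gives at most $\Lambda^m$. There are at most $m$ shapes of the lollipop and $m$ positions of the non-edge, so
\[
|L_m(u,v)|,\ |L'_m(u,v)|\le m^2p\Lambda^m=n^{-1+o(1)}\qquad(m\le k,\ v\notin U).
\]
Together with the bound on $\|E^\le\|_1$, this shows that the columns of $E^\le$ outside $U$ have total Frobenius norm at most $n^{-1/2+o(1)}$.

Suppose that $Kz=\lambda z$ with $\|z\|=1$ and $|\lambda|\le\log(n)/\sqrt n$. Transposing $KC=\Id+E$ gives $z=\lambda Cz-E^\top z$. By \eqref{eq:split}, $\|C\|\le2\varepsilon\sqrt n$, and the part of $z$ outside $U$ has norm $O(\varepsilon\log n)$. As $\|K\|=O(\log n)$, the part $z_U$ supported on $U$ satisfies
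\begin{equation}\label{eq:small}
\|z_U\|=1-o(1),\qquad z_U^\top Kz_U=o(1/\log n).
\end{equation}

\emph{Lower bound on $U$.} We use two standard properties of $G$. First, the expected number of subgraphs with $j\le5k$ nodes and $j+1$ edges is at most $\sum_{j\le5k}n^j(j^2p)^{j+1}=n^{-1+o(1)}$. So a.a.s.\ no connected subgraph on at most $5k$ nodes has two cycles, and each component of the induced graph $G[U]$ has exactly one cycle.

Second, a.a.s.\ all balls of radius $j$ have $O(d^j\log n)$ nodes, simultaneously for all $j$. Indeed, the sphere of radius $j$ is dominated by the $j$-th generation $Z_j$ of a Galton--Watson process with $\mathrm{Bin}(n,p)$ offspring. Iterating the map $t\mapsto d(e^t-1)$ shows that $\sup_j\EE\exp(t_0Z_j/d^j)<\infty$ for small $t_0>0$, and a union bound applies.

Orient each cycle of $G[U]$ cyclically and all other edges towards the cycle. Let $\Pi$ be the adjacency matrix of this orientation, which has a single $1$ in each row. The adjacency matrix of $G[U]$ is $\Pi+\Pi^\top$ and its degree matrix is $\Id+\Pi^\top\Pi$. Degrees in $G$ are at least those in $G[U]$, so \eqref{eq:K} gives
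\[
(1-\theta^2)\,z_U^\top Kz_U\ge\|(\Id-\theta\Pi)z_U\|^2.
\]
Now $\|\Pi^j\|^2$ is the largest number of nodes mapped to a single node in $j$ steps, which is $O(d^j\log n)$. Since $\theta\sqrt d\le\kappa<1$, the Neumann series gives $\|(\Id-\theta\Pi)^{-1}\|=O(\sqrt{\log n})$. This contradicts \eqref{eq:small}.
\end{proof}

\section{Convergence of the overlaps}

\paragraph{Replacing $K^{-1}$ with $C$.} The next lemma gives the precision that the search requires.

\begin{lemma}\label{lem:overlap}
For $x,y\in\{s,w\}$ we have $\|(K^{-1}-C)\ket x\|=o_P(1)$ and $\bra y(K^{-1}-C)\ket x=o_P(n^{-1/2})$. In particular $\bra wK^{-1}\ket w=1+o_P(n^{-1/2})$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:expansion} gives $\|E\ket s\|=O_P(n^{-1/2})$. By symmetry and \eqref{eq:L}, column $w$ of $L_m$ or $L'_m$ has expected squared norm $O(md^m/n)$ and expected absolute sum at most $m(2d)^m/n$. Use the second bound when $d$ is constant and $m\le k$, and the first one otherwise. This gives $\|E\ket w\|=o_P(n^{-1/2})$.

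Since $K^{-1}-C=-K^{-1}E$, the first claim follows from Lemma~\ref{lem:gap}. It then yields
\[
\bra y(K^{-1}-C)\ket x=-\bra yCE\ket x+o_P(n^{-1/2}).
\]
As $\|C\ket y\|=O_P(1)$, we are done if $x=w$ or $d\to\infty$. By symmetry of $K^{-1}-C$, only the case $x=y=s$ with constant $d$ remains. The entries of $C^\le\ket s$ are at most $n^{-1/2+o(1)}$, so $|\bra sC^\le E^\le\ket s|\le n^{-1+o(1)}$. The other terms are $O_P(\varepsilon n^{-1/2})$ by \eqref{eq:split}.
\end{proof}

\paragraph{Convergence of $\rho$.} For constant $d$ it is known that $\rho=d+o_P(1)$ \cite{blm}. We need the following exact relation.

\begin{lemma}\label{lem:rho}
A.a.s.\ $\theta=1/\rho$ lies in $(0,\bar\theta)$ and satisfies $\theta d\bra sK^{-1}\ket s=1$. For this $\theta$, the ground state $\ket\varphi$ of $M(\rho)$ is unique and proportional to $K^{-1}\ket s$. Moreover $d/\rho=1+O_P(n^{-1/2})$.
\end{lemma}

\begin{proof}
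By \eqref{eq:K}, $\det(\Id+M(1/\theta))=(1-\theta d\bra sK^{-1}\ket s)\det K$. By \eqref{eq:C} and Lemma~\ref{lem:overlap}, $\bra sK^{-1}\ket s=1+O_P(n^{-1/2})$ uniformly in $\theta$. Since $\bar\theta d$ is bounded away from $1$, the determinant a.a.s.\ has a first zero $\theta_*\in(0,\bar\theta)$, and $\theta_*d=1+O_P(n^{-1/2})$.

The Ihara--Bass formula \cite{bass} reads $\det(\Id-\theta B)=(1-\theta^2)^{e(G)}\det(\Id+M(1/\theta))$, where $e(G)$ is the number of edges. So $1/\theta_*$ is the largest real eigenvalue of $B$, which is $\rho$ by the Perron--Frobenius theorem. At the first zero $\Id+M$ is positive semidefinite, and by \eqref{eq:K} its kernel is spanned by $K^{-1}\ket s$.
\end{proof}

\paragraph{Limits for constant $d$.} Let $Z_m(w)$ be the number of nodes at distance $m$ from $w$, and define
\[
W_w=d^{-k}Z_k(w),\qquad S_w=\sum_{m=0}^kd^{-2m}Z_m(w),\qquad\nu=\frac d{d-1}.
\]
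The balls of radius $k$ have $n^{o(1)}$ nodes. For two fixed centres they can therefore be coupled, with probability $1-o(1)$, to independent Galton--Watson trees with $\mathrm{Poisson}(d)$ offspring. Hence the empirical law of $(W_w,S_w)$ converges in probability to the law of
\[
(W,S)=\Big(\lim_md^{-m}Z_m,\ \sum_md^{-2m}Z_m\Big),
\]
where $Z_m$ are the generation sizes of such a tree. Here $\EE W^2=\EE S=\nu$, and $W>0$ almost surely on survival.

\begin{lemma}\label{lem:local}
Let $d$ be constant and $\theta=1/\rho$. Up to errors $o_P(1)$,
\[
\sqrt n\bra sK^{-1}\ket w=W_w,\qquad\bra wK^{-2}\ket w=S_w,\qquad\bra sK^{-2}\ket s=\nu,\qquad\bra wK^{-2}\ket s=0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Cm}, the derivatives in $\theta$ of $C\ket s$, $C\ket w$ and $\sqrt n\bra sC\ket w$ are $O_P(1)$. By Lemmas~\ref{lem:overlap} and~\ref{lem:rho}, in the first three claims we may thus replace $K^{-1}$ with $C$ taken at $\theta=1/d$. The terms with $m>k$ contribute $o_P(1)$.

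A.a.s.\ the ball of radius $k$ around $w$ is a tree. For a path from $w$ with pairs $e_1,\dots,e_m$, $m\le k$, write
\[
a_\pi=A_{e_1}\cdots A_{e_m}-p\sum_{i=1}^mA_{e_1}\cdots A_{e_{i-1}}\,a_{e_{i+1}}\cdots a_{e_m}.
\]
It follows that $C_m(w,v)$ differs from the indicator of $\mathrm{dist}(w,v)=m$ by at most $mp\Lambda^m=n^{-1+o(1)}$. This gives the second claim.

Now sum over all paths of length $m$ from $w$. The first product gives $Z_m(w)$, and the term $i=m$ gives $-p(n-m)Z_{m-1}(w)$. For $i<m$ there are $n^{o(1)}$ initial segments with nonzero weight. For each of them, the sum over the final segments is $n\bra sC_{m-i}\ket s$, up to an error $n^{o(1)}$ from segments meeting the initial one. By \eqref{eq:Cm} this is a.a.s.\ at most $n^{1/2+o(1)}$ in absolute value. Hence
\[
\sum_vC_m(w,v)=Z_m(w)-dZ_{m-1}(w)+O(n^{-1/2+o(1)}).
\]
With weights $d^{-m}$ the sum over $m$ telescopes to $W_w$, which is the first claim.

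Let $X_u=\sqrt n\bra sC\ket u$ at $\theta=1/d$. We have shown that the empirical law of $X_u$ converges in probability to the law of $W$. By orthogonality $\EE X_u^2\le\sum_md^{-m}=\EE W^2$, so $X_u^2$ is uniformly integrable. Therefore $\|C\ket s\|^2=\frac1n\sum_uX_u^2\to\nu$ in probability, which is the third claim. The last one follows by symmetry from $\sum_u\bra uK^{-2}\ket s^2\le\|K^{-1}\|^2\|K^{-1}\ket s\|^2=o_P(n)$.
\end{proof}

\section{Optimality of the search}\label{sec:main}

\paragraph{Reduction to two dimensions.} The following estimate replaces the perturbative step of \cite{cnao,kg}. A related reduction, through the eigenvalue equation, is given in \cite{cnr}.

\begin{lemma}\label{lem:two}
Let $K$ be any invertible real symmetric matrix, and $V$ a real $n\times2$ matrix of rank two. Put $H=K-VV^\top$, $Y=K^{-1}V$, $\Gamma=V^\top Y$, $N=Y^\top Y$ and $h=N^{-1}(\Id-\Gamma)$. For $t\ge0$,
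\[
\|e^{-\ii Ht}Y-Ye^{-\ii ht}\|\le\|N\|\,\|N^{-1}\|^{1/2}\,\|K^{-1}\|\,\|h\|\,(2+t\|h\|).
\]
\end{lemma}

\begin{proof}
We have $HY=VNh$ and $HK^{-1}Y=Y-VN$. So $Y'=Y+K^{-1}Yh$ satisfies $HY'=Yh=Y'h-K^{-1}Yh^2$. The matrix $N^{1/2}hN^{-1/2}$ is symmetric, hence $\|e^{-\ii hu}\|\le(\|N\|\|N^{-1}\|)^{1/2}$ for real $u$. Integrate the derivative of $e^{-\ii H(t-u)}Y'e^{-\ii hu}$ over $u\in[0,t]$, replace $Y'$ with $Y$ at both ends, and use $\|Y\|=\|N\|^{1/2}$.
\end{proof}

In our applications the second column of $V$ is $\ket w$, the norms of $N$ and $N^{-1}$ are bounded, $\|\Id-\Gamma\|=O(n^{-1/2})$ and $\|K^{-1}\|=o(\sqrt n)$, possibly in the probabilistic sense. Writing $Y_1$ for the first column of $Y$, we then have, uniformly in $0\le t\le T\sqrt n$,
\begin{equation}\label{eq:amp}
\bra we^{-\ii Ht}Y_1=(\Gamma e^{-\ii ht})_{21}+o(1)=(e^{-\ii ht})_{21}+o(1).
\end{equation}

\paragraph{The main result.} Let $P_w(t)=|\bra w\exp(-\ii H_w(r)t)\ket s|^2$, with $H_w(r)$ as in \eqref{eq:H}.

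\begin{theorem}\label{thm:large}
Let $p=\omega(1/n)$, and let $r=np$ or $r=\rho$. For almost all nodes, uniformly in $0\le t\le T\sqrt n$,
\[
P_w(t)=\sin^2(t/\sqrt n)+o(1).
\]
In particular $P_w(\pi\sqrt n/2)=1-o(1)$.
\end{theorem}

\begin{proof}
Take $\theta=1/r$, $K$ as in \eqref{eq:K}, and $V=(\sqrt{\theta d}\ket s,\ket w)$. Then $H=H_w(r)+\Id$, which changes only a global phase. Since $\kappa\to0$, \eqref{eq:C} and Lemmas~\ref{lem:overlap} and~\ref{lem:rho} give, for both values of $r$,
\[
Y=(\ket s,\ket w)+o_P(1),\qquad N=\Id+o_P(1),\qquad\sqrt n\,(\Gamma-\Id)=\begin{bmatrix}0&1\\1&0\end{bmatrix}+o_P(1).
\]
By Lemma~\ref{lem:gap} and \eqref{eq:amp}, $\bra we^{-\ii Ht}\ket s=\ii\sin(t/\sqrt n)+o_P(1)$.
\end{proof}

\begin{theorem}\label{thm:const}
Let $p=d/n$ with constant $d>1$, let $r=\rho$, and put $\Omega_w=W_w/\sqrt{\nu S_w}$ and $\ell=\sqrt{n/\log n}$. For almost all nodes, uniformly in $0\le t\le T\sqrt n$,
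\begin{align}
|\bra w\exp(-\ii H_w(\rho)t)\ket\varphi|^2&=\frac1{S_w}\sin^2\frac{\Omega_wt}{\sqrt n}+o(1),\label{eq:phi}\\
\frac1\ell\int_t^{t+\ell}P_w(u)\,\mathrm du&\ge\frac1{\nu S_w}\sin^2\frac{\Omega_wt}{\sqrt n}-o(1),\label{eq:s}
\end{align}
where $\ket\varphi$ is the ground state of $M(\rho)$. Consequently, for every $\eta>0$ there is $\delta>0$ with the following property. A.a.s., evolving $\ket s$ for a time drawn uniformly from $[0,\sqrt n]$ finds $w$ with probability at least $\delta$, for all but $\eta n$ nodes $w$ of the giant component.
\end{theorem}

\begin{proof}
Take $K$ and $V$ as in the previous proof. By Lemmas~\ref{lem:overlap}--\ref{lem:local} we have $\Gamma_{11}=1$, $\Gamma_{22}=1+o_P(n^{-1/2})$, $\sqrt n\,\Gamma_{12}=W_w+o_P(1)$ and $N=\mathrm{diag}(\nu,S_w)+o_P(1)$. Here $W_w,S_w=O_P(1)$ and $S_w\ge1$. Thus
\[
\sqrt n\,h=-W_w\begin{bmatrix}0&1/\nu\\1/S_w&0\end{bmatrix}+o_P(1),\qquad(e^{-\ii ht})_{21}=\ii\sqrt{\frac\nu{S_w}}\,\sin\frac{\Omega_wt}{\sqrt n}+o_P(1).
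\]
Since $\ket\varphi=Y_1/\sqrt\nu+o_P(1)$, \eqref{eq:amp} gives \eqref{eq:phi}.

The orthogonal projection of $\ket s$ onto the range of $Y$ is $YN^{-1}Y^\top\ket s=Y_1/\nu+o_P(1)$. The remaining part $s^\perp$ satisfies $Y^\top s^\perp=0$, and therefore $HK^{-1}s^\perp=s^\perp$. By Lemma~\ref{lem:gap},
\[
\Big\|\frac1\ell\int_t^{t+\ell}e^{-\ii Hu}s^\perp\,\mathrm du\Big\|\le\frac{2\|K^{-1}\|}\ell=o(1).
\]
As $\ell=o(\sqrt n)$, the average of $\bra we^{-\ii Hu}\ket s$ over $[t,t+\ell]$ equals $(e^{-\ii ht})_{21}/\nu+o_P(1)$. Jensen's inequality gives \eqref{eq:s}.

Averaging \eqref{eq:s} over $t\in[0,\sqrt n]$ bounds the success probability from below by $\Phi(W_w,S_w)-o(1)$, where $\Phi$ is continuous, and positive exactly when its first argument is positive. Let $\zeta=\mathbb P(W>0)$ be the survival probability. Choose $\delta$ such that $\mathbb P(\Phi(W,S)>2\delta)\ge\zeta-\eta/2$. Then a.a.s.\ at least $(\zeta-\eta/2-o(1))n$ nodes are found with probability at least $\delta$ and have $Z_k(w)>0$. The giant component has $(\zeta+o_P(1))n$ nodes, and only $o_P(n)$ nodes outside it lie in components of size larger than $k$. This proves the last claim.
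\end{proof}

\paragraph{Finding all nodes.} Above the connectivity threshold the exceptional nodes can be removed by imposing a unit diagonal on the inverse exactly. Let $\mathcal L=\Id-D^{-1/2}AD^{-1/2}$, and let $\ket\psi$ be its unit null vector, $\psi_u=\sqrt{\deg(u)/(2e(G))}$. Put $J=\mathcal L+\ketbra{\psi}$, and let $F$ be diagonal with $F_{uu}^2=(J^{-1})_{uu}$. The matrix $F\mathcal LF$ does not depend on $w$, and its off-diagonal entries are supported on the edges of $G$.

\begin{theorem}\label{thm:all}
Let $p\ge c\log(n)/n$ with constant $c>1$. A.a.s., for every node $w$ and all $0\le t\le T\sqrt n$,
\[
|\bra w\exp(-\ii(F\mathcal LF-\ketbra{w})t)\ket s|^2=\sin^2\Big(t\sqrt{\frac{\deg(w)}{nd}}\Big)+o(1).
\]
\end{theorem}

\begin{proof}
A.a.s.\ $G$ is connected and all degrees are $\Theta(d)$. By Theorem 1.1 of \cite{hkp}, for such $p$ all nonzero eigenvalues of $\mathcal L$ are a.a.s.\ $1+O(d^{-1/2})$. So $J$ and $F$ are $\Id+o(1)$ in norm. Apply Lemma~\ref{lem:two} with $K=FJF$ and $V=(F\ket\psi,\ket w)$, for which $H=F\mathcal LF-\ketbra{w}$. We have exactly $\Gamma_{11}=\Gamma_{22}=1$ and $\Gamma_{12}=\psi_w/F_{ww}$. Also $N=\Id+o(1)$, uniformly in $w$. Finally $\sum_u(\sqrt{\deg u}-\sqrt d)^2\le\sum_u(\deg u-d)^2/d=O_P(n)$. Hence $2e(G)=(1+o_P(1))nd$ and $Y_1=F^{-1}\ket\psi=\ket s+o_P(1)$. The claim follows from \eqref{eq:amp}.
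\end{proof}

For $p=\omega(\log(n)/n)$ all degrees are $(1+o(1))d$, so every node is found with probability $1-o(1)$ at the common time $\pi\sqrt n/2$. In the whole range, a time drawn uniformly from $[0,T\sqrt n]$ finds every node with probability at least $1/2-O(1/T)-o(1)$.

\paragraph{Comment on the degree term.} The matrix $M(d)$ is a multiple of $\beta D/d-A$ with $\beta=1$. No other constant works in the range below. The case $\beta=0$ shows that there the conclusion stated in \cite{kg} fails for the plain adjacency matrix, with both $\gamma=1/\lambda_1(A)$ and $\gamma=1/(np)$.

\begin{proposition}\label{prop:nogo}
Fix $\beta\ne1$ and let $\log n\le d=o(n^{1/3})$. Let $\gamma\in\mathbb R$ depend on $G$ but not on $w$. For almost all nodes, the evolution of $\ket s$ under $\gamma(\beta D/d-A)-\ketbra{w}$ has success probability $o(1)$, uniformly in $0\le t\le T\sqrt n$.
\end{proposition}

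\begin{proof}
For $d\ge\log n$, a.a.s.\ $\|A-\EE A\|=O(\sqrt d)$ \cite[Theorem 5.2]{lr} and all degrees are $O(d)$. Hence $Q=A-\beta(D-d\Id)/d$ has top eigenvalue $\lambda=d+O(\sqrt d)$, with unit eigenvector $\ket\chi=\ket s+o(1)$, and its other eigenvalues are $O(\sqrt d)$. By symmetry $\chi_w=O_P(n^{-1/2})$. Let $\ket v=(\lambda-Q)^+\ket w$, where $+$ denotes the pseudoinverse, and let $\sigma_w=\braket{w}{v}$. Note that $\|v\|=O(1/d)$.

Up to a multiple of $\Id$, the Hamiltonian is $H=\gamma(\lambda-Q)-\ketbra{w}$. If $\gamma\ne\sigma_w$, then
\[
\ket{\chi'}=\ket\chi+\frac{\chi_w}{\gamma-\sigma_w}\ket v\qquad\text{satisfies}\qquad H\ket{\chi'}=-\frac{\gamma\chi_w^2}{\gamma-\sigma_w}\ket\chi.
\]
When $\lambda|\gamma-\sigma_w|=\omega(n^{-1/2})$, we get $\|\chi'-\chi\|=o_P(1)$ and $\|H\chi'\|=o_P(n^{-1/2})$. The state then stays within $o_P(1)$ of $\ket s$ up to time $T\sqrt n$, and the search fails.

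It remains to check this condition. Expanding the pseudoinverse in powers of $1/\lambda$ gives
\[
\lambda\sigma_w=1+\sum_{j=1}^3\frac{(Q^j)_{ww}}{\lambda^j}-4\chi_w^2+O(d^{-2}).
\]
Put $\xi_w=\deg(w)-d$. Then $Q_{ww}=-\beta\xi_w/d$, $(Q^2)_{ww}=d+\xi_w+O(1)$ and $(Q^3)_{ww}=(A^3)_{ww}+O(d)$, where $\EE(A^3)_{ww}\le d^3/n=o(1)$. Therefore
\[
d^{3/2}(\lambda\sigma_w-1-d/\lambda^2)=(1-\beta)\,\xi_w/\sqrt d+o_P(1).
\]
The empirical law of $\xi_w/\sqrt d$ converges in probability to the standard normal law, which has no atoms. So for any deterministic $\eta_n\to0$, every interval of length $2\eta_nd^{-3/2}$ contains $\lambda\sigma_w$ for only $o_P(n)$ nodes, uniformly in the position of the interval. As $d=o(n^{1/3})$, we can choose $\eta_n$ with $\eta_nd^{-3/2}=\omega(n^{-1/2})$.
\end{proof}

\section{Minor comments}

The ranges of $p$ in Theorems~\ref{thm:large} and~\ref{thm:const} cannot be extended by any Hamiltonian supported on the edges and the diagonal, with an initial state independent of $w$. The success probability is at most the initial weight of the component of $w$. If $np=O(1)$, a constant fraction of the nodes is isolated, and all but $o(n)$ of these have weight $o(1)$. If $np\le1$, all components have $o(n)$ nodes, so the success probability averaged over $w$ is $o(1)$. Isolated nodes also rule out $p=c\log(n)/n$ with $c<1$ in Theorem~\ref{thm:all}. The order $\sqrt n$ of the time is optimal for an oracle of unit strength \cite{fg}.

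For constant $d$, the success probability is determined asymptotically only for the initial state $\ket\varphi$, and for $\ket s$ we have only the averaged lower bound \eqref{eq:s}. The weights in Theorem~\ref{thm:all} require a matrix inversion, but no oracle queries. The Hamiltonian of Theorem~\ref{thm:large} with $r=np$ needs nothing beyond $A$, $D$, $n$ and $p$.

\end{document}
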